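\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}

\begin{document}

\title{Green currents with transcendental Lelong numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The Green current of an algebraically stable rational map of $\PP^2$ is a limit of currents with rational Lelong numbers. We show that its own Lelong numbers can be transcendental. This happens in every degree $d\geq16$, and it can happen when the Green function has a single pole carrying the whole Monge-Amp\`ere mass. The examples are explicit and are defined over $\Q$.
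\end{abstract}

\maketitle

\section*{Introduction}

Let $f:\PP^2\dashrightarrow\PP^2$ be a dominant rational map of degree $d\geq2$. Assume that $f$ is {\em algebraically stable}, that is, $\deg f^n=d^n$ for all $n$. By a theorem of Sibony \cite{S}, the normalized pull-backs of the Fubini-Study form $\omega$ converge to a positive closed current,
$$T_f=\lim_{n\to\infty}d^{-n}(f^n)^\star\omega=\omega+dd^cg_f,$$
the {\em Green current} of $f$. Its Lelong number $\nu(T_f,p)$ at a point of indeterminacy $p$ reflects the growth of the multiplicity of $p$ as a base point of $f^n$. This article is concerned with the following problem.

\medskip

\noindent{\bf Question.} {\em Are the Lelong numbers of $T_f$ always rational, or at least algebraic?}

\medskip

Several results point to a positive answer. The degrees of the iterates of a polynomial map of $\C^2$ satisfy a linear recurrence \cite{FJ}. So do, eventually, the multiplicities of the iterates of a dominant holomorphic germ of $(\C^2,0)$ \cite{GR}. Coman and Guedj \cite{CG} computed $\nu(T_f,p)$ for H\'enon maps and for a family of weakly regular polynomial maps in the sense of \cite{GS}, and the values are rational.

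There are also results in the other direction. The sequence $\deg f^n$ of a rational map need not satisfy a linear recurrence \cite{HP}, and its growth rate can be transcendental \cite{BDJ}. Both phenomena come from the failure of algebraic stability, so they do not occur in our setting. DeMarco and Ghioca \cite{DG} studied the rationality of canonical heights for maps of $\PP^1$ over a function field. They found irrational local heights at points defined over a completion of the field.

\medskip

We show that the answer to the Question is negative, even for the simplest kind of Green currents. In the terminology of \cite{CG}, an $\omega$-plurisubharmonic ($\omega$-psh) function $g$ is a {\em Green function with pole at $p$} if it is locally bounded off $p$ and $(\omega+dd^cg)^2=\delta_p$.

\medskip

\noindent{\bf Theorem.} {\em Let $p=[0:0:1]$ and
$$f([t:x:y])=[\,x^{49}+t^{35}x^7y^7+t^{48}y\;:\;t^{49}\;:\;tx^{27}y^{21}+t^{33}x^7y^9\,].$$
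Then $f$ is algebraically stable, $g_f$ is a Green function with pole at $p$, and
$$\nu(T_f,p)=\frac{245}{288}-\frac{7}{72}\sum_{n\geq1}7^{-n^2}-\frac1{36}\sum_{n\geq1}7^{-n(n+1)}=0.836197\ldots$$
This number is transcendental.}

\medskip

In {\em section \ref{S:prelim}} we recall what is needed about Green currents, together with the consequence of Nesterenko's theorem \cite{N} that provides the transcendence.

In {\em section \ref{S:one}} we prove the above result, which is the case $m=7$ of Theorem \ref{T:one}. The orders of vanishing along the images of a line through $p$ evolve by a piecewise linear map. This way of computing degrees is well known (see e.g. \cite{HP}). Our contribution is to realize, by an algebraically stable map, a piecewise linear map that acts as a counter: it returns to one of its pieces after $1,2,3,\dots$ steps. The return times are triangular numbers, and they produce theta series. It follows that a point of $\PP^2(\Q(z))$ can have transcendental canonical height for such a map (Corollary \ref{C:height}).

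In {\em section \ref{S:all}} we drop the requirement of a single pole. Using Kiselman's directional Lelong numbers, we obtain transcendental Lelong numbers in every degree $d\geq16$ and show that they are dense in $[0,1]$ (Theorem \ref{T:all}).

\medskip

We have not seen the Question stated in print in this form. It is the counterpart, for Lelong numbers, of the rationality problems treated in \cite{BDJ} and \cite{DG}. We do not settle the rationality of global canonical heights on $\PP^1$, and we leave open the degrees $2\leq d\leq15$.

\section{Green currents and theta series}\label{S:prelim}

We normalize $d^c$ so that $\omega$ lifts to $dd^c\log\|Z\|$ on $\C^3\setminus\{0\}$. Let $f$ be dominant and algebraically stable of degree $d\geq2$, and let $F:\C^3\to\C^3$ be a homogeneous lift of degree $d$. Algebraic stability means that the components of each iterate $F^n$ have no common factor. By \cite{S}, the pointwise limit
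$$G=\lim_{n\to\infty}d^{-n}\log\|F^n\|$$
is a psh function on $\C^3$, not identically $-\infty$, and
\begin{equation}\label{e:G}
G\circ F=d\cdot G,\qquad G(\lambda Z)=G(Z)+\log|\lambda|.
\end{equation}
We have $g_f=G-\log\|\cdot\|$. Set $\psi=\log\|F\|-d\log\|\cdot\|$ and
\begin{equation}\label{e:gn}
g_n=d^{-n}\log\|F^n\|-\log\|\cdot\|=\sum_{j=0}^{n-1}d^{-j-1}\,\psi\circ f^j.
\end{equation}
If $\mu_n(p)$ is the smallest order of vanishing at $p$ of the components of $F^n$, then
$$\nu(g_n,p)=d^{-n}\mu_n(p).$$

For $0<q<1$ we write
$$\alpha(q)=\sum_{n\geq1}q^{n^2},\qquad\beta(q)=\sum_{n\geq1}q^{n(n+1)}.$$
The following fact is known (see \cite{B}). We recall how it is deduced from \cite{N}.

\begin{Proposition}\label{P:theta} If $q\in(0,1)$ is algebraic, then $\alpha(q)$ and $\beta(q)$ are algebraically independent over $\Q$.
\end{Proposition}

\begin{proof} Nesterenko's theorem states that if $0<|z|<1$, then at least three of the numbers $z,E_2(z),E_4(z),E_6(z)$ are algebraically independent. Here $E_{2k}$ are the normalized Eisenstein series, written as power series in $z$. Hence $E_4(q^2)$ and $E_6(q^2)$ are algebraically independent.

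The Jacobi theta constants at $q$ satisfy
$$\theta_2^4=16q(1+\beta(q))^4,\qquad\theta_3=1+2\alpha(q),\qquad\theta_4^4=\theta_3^4-\theta_2^4,$$
and we have the classical identities
$$2E_4(q^2)=\theta_2^8+\theta_3^8+\theta_4^8,\qquad 2E_6(q^2)=(\theta_2^4+\theta_3^4)(\theta_3^4+\theta_4^4)(\theta_4^4-\theta_2^4).$$
So the field $\Q(q,\alpha(q),\beta(q))$ has transcendence degree 2.
\end{proof}

\section{Green functions with one pole}\label{S:one}

In this section $m\geq7$ is an integer, $d=m^2$ and $p=[0:0:1]$. Let $f$ be the rational map with lift $F=(P,t^d,Q)$, where
\begin{align*}
P(t,x,y)&=x^d+t^{d-2m}x^my^m+t^{d-1}y,\\
Q(t,x,y)&=t^{d-7m+1}x^{4m-1}y^{3m}+t^{d-2m-2}x^my^{m+2}.
\end{align*}
Thus $f$ is a polynomial map of $\C^2=\{t=1\}$ followed by the involution that exchanges $t$ and $x$.

\begin{Theorem}\label{T:one} The map $f$ is dominant and algebraically stable. The function $g_f$ is continuous on $\PP^2\setminus\{p\}$, and $T_f\wedge T_f=\delta_p$. With $\alpha=\alpha(1/m)$ and $\beta=\beta(1/m)$, we have
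$$\nu(T_f,p)=1-\frac{m(m-2)}{(m-1)(m^2-1)}-\frac{\alpha}{m+1}-\frac{1+\beta-\alpha}{(m-1)^2}\,,$$
and this number is transcendental.
\end{Theorem}

\subsection{The Green function}

The first two components of $F$ vanish simultaneously only when $t=x=0$, and $Q$ vanishes there as well. So $p$ is the only point of indeterminacy, and $f$ maps $\PP^2\setminus\{p\}$ holomorphically to itself. The components of $F^n$ therefore have no common zero in $\PP^2$ other than $p$, and $\deg f^n=d^n$.

The image of the polynomial map $(P,Q)(1,\cdot,\cdot)$ contains the line $\C\times\{0\}$, which is the image of $\{x=0\}$, and it is not contained in this line. Its Zariski closure is irreducible, so it equals $\C^2$. Hence $f$ is dominant.

We measure the proximity to $p$ by the function
$$R([t:x:y])=\frac{\max\{|t|,|x|,|y|\}}{\max\{|t|,|x|\}}\geq1,$$
which is comparable to $1/{\rm dist}(\cdot,p)$.

\begin{Lemma}\label{L:R} There is a constant $C>0$ such that, on $\PP^2\setminus\{p\}$,
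$$R\circ f\leq32R^{5m},\qquad|\psi|\leq C(1+\log R).$$
\end{Lemma}

\begin{proof} Choose homogeneous coordinates with $\max\{|t|,|x|\}=1$, so that $|y|\leq R$. Then
$$|P-x^d|\leq2|t|^{d-2m}R^m,\qquad|Q|\leq2R^{3m}.$$
Let $M=\max\{|P|,|t|^d\}$. If $|t|^{d-2m}R^m\leq1/4$, then $|t|<1$, so $|x|=1$ and $|P|\geq1/2$. Otherwise, since $d\leq2(d-2m)$, we have $|t|^d\geq R^{-2m}/16$. In both cases $M\geq R^{-2m}/16$.

It follows that $R\circ f=\max\{1,|Q|/M\}\leq32R^{5m}$, and that $\psi\geq-(d+2m)\log R-C'$ for some constant $C'$. Finally, $\psi$ is bounded above.
\end{proof}

The argument used below for the convergence of the Lelong numbers is that of \cite[Proposition 2.7]{CG}, where polynomial maps are considered.

\begin{Proposition}\label{P:Green} The function $g_f$ is continuous on $\PP^2\setminus\{p\}$, $T_f\wedge T_f=\delta_p$, and
$$\nu(T_f,p)=\lim_{n\to\infty}d^{-n}\mu_n(p).$$
\end{Proposition}

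\begin{proof} Lemma \ref{L:R} gives $1+\log R\circ f\leq5m(1+\log R)$, and hence
$$|\psi\circ f^j|\leq C(5m)^j(1+\log R).$$
As $5m<d$, we obtain from (\ref{e:gn}) that
$$|g_f-g_n|\leq C(5m/d)^n(1+\log R)\quad\text{on }\PP^2\setminus\{p\}.$$
Therefore $g_n\to g_f$ locally uniformly on $\PP^2\setminus\{p\}$, and
$$|\nu(g_f,p)-\nu(g_n,p)|\leq C(5m/d)^n.$$

Let $e$ be the topological degree of $f$. The pull-backs of two general lines are curves of degree $d$ without common component, and both pass through $p$. So $e<d^2$ by B\'ezout's theorem, and
$$\int_{\PP^2\setminus\{p\}}(\omega+dd^cg_n)^2=(e/d^2)^n\longrightarrow0.$$
The Monge-Amp\`ere operator is continuous under locally uniform convergence, so $T_f\wedge T_f=0$ off $p$. Since $p$ is an isolated singularity, $T_f\wedge T_f$ is a well defined measure of mass 1 on $\PP^2$ (see \cite{D} for both facts). Thus it equals $\delta_p$.
\end{proof}

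\subsection{The Lelong number}

For a nonzero rational function $\varphi\in\C(z)$, let $\deg\varphi\in{\mathbb Z}$ be the degree of its numerator minus that of its denominator. We say that a pair $(X,Y)$ of nonzero rational functions has {\em type} $(a,b)$ if
$$\deg X=-a,\qquad\deg(XY)=b.$$
In the chart $t=1$ we have $f(X,Y)=(1/P,\,Q/P)$, where $P$ and $Q$ are evaluated at $(1,X,Y)$.

\begin{Lemma}\label{L:type} Let $(X,Y)$ have type $(a,b)$, where $a\geq0$ and $b>0$.

(i) If $(m-1)a<mb$, then $f(X,Y)$ has type $(mb,\;mb-(m-1)a)$.

(ii) If $a\geq mb$, then $f(X,Y)$ has type $(a+b,\;mb)$.
\end{Lemma}

\begin{proof} The type of $f(X,Y)$ is $(\deg P,\,\deg Q-2\deg P)$. The three terms of $P$ have degrees
$$-da,\qquad mb,\qquad a+b,$$
and the two terms of $Q$ have degrees
$$3mb-(m-1)a,\qquad mb+2(a+b).$$
The first of these last two numbers minus the second equals $2(m-1)b-(m+1)a$.

In case $(i)$ we have $a<mb/(m-1)<(m-1)b$. We also have $(m+1)a<2(m-1)b$, because $m(m+1)\leq2(m-1)^2$. So each of $P,Q$ has a unique term of largest degree, and
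$$\deg P=mb,\qquad\deg Q=3mb-(m-1)a.$$

In case $(ii)$ we have $a+b>mb$ and $(m+1)a>2(m-1)b$. The terms of largest degree are again unique, and
$$\deg P=a+b,\qquad\deg Q=mb+2(a+b).\qedhere$$
\end{proof}

Fix $c\in\C^\star$. Let $(X_n,Y_n)=f^n(c,z)$ and let $(a_n,b_n)$ be its type, so that $(a_0,b_0)=(0,1)$. Every integer $n\geq1$ can be written uniquely as
$$n=\frac{k(k-1)}2+j,\qquad1\leq j\leq k.$$

\begin{Proposition}\label{P:orbit} With this notation,
\begin{equation}\label{e:orbit}
a_n=m^k+\frac{m^j-m}{m-1}\,,\qquad b_n=m^j.
\end{equation}
The largest degree of the three polynomials $F^n(1,c,z)$ is
\begin{equation}\label{e:Dn}
D_n=a_n+b_n+\sum_{i=1}^nd^{n-i}a_i,
\end{equation}
and $\mu_n(p)=d^n-D_n$.
\end{Proposition}

\begin{proof} By Lemma \ref{L:type} $(i)$ we have $(a_1,b_1)=(m,m)$, which is (\ref{e:orbit}) for $k=j=1$. Assume that (\ref{e:orbit}) holds for $n$.

If $j<k$, then $a_n\geq m^k\geq mb_n$, and case $(ii)$ yields (\ref{e:orbit}) for the pair $(k,j+1)$. If $j=k$, then
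$$(m-1)a_n=m^{k+1}-m=mb_n-m.$$
Case $(i)$ now gives $(a_{n+1},b_{n+1})=(m^{k+1},m)$, which is (\ref{e:orbit}) for the pair $(k+1,1)$. This proves (\ref{e:orbit}).

Next write $F^n(1,c,z)=\Lambda_n\cdot(1,X_n,Y_n)$. Then $\Lambda_0=1$ and $\Lambda_{n+1}=\Lambda_n^d\,P(1,X_n,Y_n)$, so
$$\deg\Lambda_{n+1}=d\deg\Lambda_n+a_{n+1}.$$
Since $\deg X_n\leq0<\deg Y_n=a_n+b_n$, we get (\ref{e:Dn}).

Finally, $F^n(\zeta,c\zeta,1)=\zeta^{d^n}F^n(1,c,1/\zeta)$ vanishes to order $d^n-D_n$ at $\zeta=0$. This holds for every $c\neq0$, and for general $c$ this order equals $\mu_n(p)$.
\end{proof}

\noindent{\em Proof of Theorem \ref{T:one}.} It remains to compute the Lelong number. By (\ref{e:orbit}) we have $a_n+b_n\leq3m^n=o(d^n)$. Propositions \ref{P:Green} and \ref{P:orbit} then give
$$1-\nu(T_f,p)=\sum_{n\geq1}a_nm^{-2n}.$$
We split $a_n$ into the three terms $m^k$, $m^j/(m-1)$ and $-m/(m-1)$. Summing first over $j$, their contributions are
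\begin{align*}
\sum_{k\geq1}m^{k-k(k-1)}\,\frac{1-m^{-2k}}{m^2-1}&=\frac{m(1+\alpha)-\alpha}{m^2-1}\,,\\
\sum_{k\geq1}m^{-k(k-1)}\,\frac{1-m^{-k}}{(m-1)^2}&=\frac{1+\beta-\alpha}{(m-1)^2}\,,\\
-\frac m{m-1}\sum_{n\geq1}m^{-2n}&=-\frac m{(m-1)(m^2-1)}\,.
\end{align*}
Adding them yields the stated formula. It is an affine expression in $\alpha,\beta$ with rational coefficients, and the coefficient of $\beta$ is nonzero. So $\nu(T_f,p)$ is transcendental by Proposition \ref{P:theta}. $\Box$

\subsection{Multiplicities and heights}

The height $h(\xi)$ of a point $\xi\in\PP^2(\Q(z))$ is the largest degree of its coordinates, written as coprime polynomials. When the orbit of $\xi$ is defined, its canonical height is
$$\hat h_f(\xi)=\limsup_{n\to\infty}d^{-n}h(f^n(\xi)).$$
This is the function field version of the definition in \cite{Si}.

\begin{Corollary}\label{C:height} The point $\xi=[1:1:z]$ has transcendental canonical height $\hat h_f(\xi)=1-\nu(T_f,p)$. The sequence $\mu_n(p)$ does not eventually satisfy any linear recurrence with constant coefficients.
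\end{Corollary}

\begin{proof} The polynomials $F^n(1,1,z)$ have no common zero, because $[1:1:z]\neq p$ for all $z\in\C$. Hence $h(f^n(\xi))=D_n=d^n-\mu_n(p)$, which gives the first assertion.

If the integers $\mu_n(p)$ eventually satisfied a linear recurrence, then $\Phi(s)=\sum\mu_n(p)s^n$ would belong to $\Q(s)$. By Abel's theorem, $\nu(T_f,p)=\lim_{s\nearrow1/d}(1-ds)\Phi(s)$ would then be rational.
\end{proof}

\section{Examples in every degree $d\geq16$}\label{S:all}

We now identify $(x,y)\in\C^2$ with $[1:x:y]$ and study the Lelong number at $0\in\C^2$. The maps in this section need not satisfy an estimate like the one in Lemma \ref{L:R}, so we work directly with the functional equation (\ref{e:G}).

\subsection{Directional Lelong numbers}

Let $u\not\equiv-\infty$ be psh on $\C^2$, and let $w=(w_1,w_2)$ be a weight with $w_1,w_2>0$. For $r>0$ and $z=(x,y)$, set $r^wz=(r^{w_1}x,r^{w_2}y)$. Let $\Delta$ be the closed unit bidisc. Kiselman's number \cite{K} is
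$$\nu_w(u)=\lim_{r\to0}\frac{\sup_{z\in\Delta}u(r^wz)}{\log r}\,.$$
The limit exists because the numerator is a convex increasing function of $\log r$. Comparing bidiscs shows that
\begin{equation}\label{e:Kis}
\nu_{(1,1)}(u)=\nu(u,0),\qquad0\leq\nu_w(u)\leq\max\{w_1,w_2\}\,\nu(u,0).
\end{equation}

\begin{Lemma}\label{L:open} In the definition of $\nu_w(u)$, one may replace $\Delta$ by any nonempty bounded open set $V\subset\C^2$.
\end{Lemma}

\begin{proof} Let $U_r(z)=u(r^wz)/|\log r|$. Replacing $r$ by $sr$ in the definition of $\nu_w(u)$, we see that for each fixed $s>0$ the supremum of $U_r$ on the bidisc $s^w\Delta$ tends to $-\nu_w(u)$.

By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{H}, every sequence $r_j\to0$ has a subsequence along which $U_r$ converges in $L^1_{loc}$ to a psh function $U\leq-\nu_w(u)$ on $\C^2$. Being bounded above, $U$ is constant. Hartogs' lemma on $\Delta$ shows that $U=-\nu_w(u)$. Hence the mean value of $U_r$ on $V$ tends to $-\nu_w(u)$. As $V$ lies in some $s^w\Delta$, so does $\sup_VU_r$.
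\end{proof}

For a nonzero polynomial $A(x,y)$, let $w(A)$ be the least weight $iw_1+jw_2$ of a monomial $x^iy^j$ occurring in $A$.

\begin{Definition}\label{D:reg} Let $F(1,x,y)=(A,B,C)$. A weight $w$ is called regular if the following conditions hold.

1) Each of $A,B,C$ has a unique term of least weight, denoted by $A_w,B_w,C_w$.

2) The monomial map $h=(B_w/A_w,\,C_w/A_w)$ is dominant.

3) Both coordinates of $\tau(w):=(w(B)-w(A),\,w(C)-w(A))$ are positive.
\end{Definition}

If $w$ is regular, define $h_r$ by $f(r^wz)=r^{\tau(w)}h_r(z)$. Then $h_r\to h$ locally uniformly on $(\C^\star)^2$ as $r\to0$. In particular, a map $f$ that has a regular weight is dominant.

\begin{Proposition}\label{P:rec} Let $f$ be algebraically stable of degree $d\geq2$, and let $u(x,y)=G(1,x,y)$. If $w$ is regular, then
$$d\,\nu_w(u)=w(A)+\nu_{\tau(w)}(u).$$
\end{Proposition}

\begin{proof} By (\ref{e:G}), we have $d\cdot u=\log|A|+u\circ f$ wherever $A\neq0$. Fix a ball $V\Subset(\C^\star)^2$ on which $h$ is biholomorphic. Uniformly for $z\in V$ and small $r$,
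$$d\cdot u(r^wz)=w(A)\log r+u\big(r^{\tau(w)}h_r(z)\big)+O(1).$$
By the inverse function theorem, there are nonempty bounded open sets $V',V''$ with $V'\subset h_r(V)\subset V''$ for all small $r$. Take the supremum over $z\in V$, divide by $\log r$, and apply Lemma \ref{L:open} to $V$, $V'$ and $V''$.
\end{proof}

\subsection{A second family of maps}

Let $m\geq3$ and let $k,l,d$ be positive integers with
\begin{equation}\label{e:par}
k+2m-1\leq l\leq k(m-1)-1,\qquad d>l+m.
\end{equation}
Let $F$ be the homogenization in degree $d$ of $(A,B,C)$, where
\begin{align*}
A&=x^k+y^l,\\
B&=2x^ky^m+2xy^{l-m+1}+x^ky^{d-k},\\
C&=2x^{k+1}+2y^{l+m}+x^d+y^d.
\end{align*}

\begin{Proposition}\label{P:second} The map $f=(B/A,\,C/A)$ is dominant and algebraically stable of degree $d$, and
\begin{equation}\label{e:nu2}
\nu(T_f,0)=\sum_{n\geq1}d^{-n(n+1)/2}\left(k+\frac{l}{d-m}\Big(1-\frac{m^n}{d^n}\Big)\right).
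\end{equation}
\end{Proposition}

\begin{proof} There are three steps.

{\bf Step 1.} We check algebraic stability by the standard device of reduction modulo a prime. Modulo 2, the last two components of $F$ are
$$H(x,y)=(x^ky^{d-k},\;x^d+y^d).$$
They do not involve $t$, and their only common zero in $\overline{\mathbb F}_2^{\,2}$ is the origin. So the last two components of $F^n$ reduce to those of $H^n$, which are coprime.

Suppose that the components of $F^n$ had a nonconstant common factor. We could choose it homogeneous, with integer coefficients, and primitive. By Gauss' lemma, its reduction would be a common factor of positive degree of the components of $H^n$. This is impossible.

{\bf Step 2.} We find the regular weights that we need. The term $x^ky^{d-k}$ of $B$ always has larger weight than $x^ky^m$. Likewise, the terms $x^d$ and $y^d$ of $C$ have larger weight than $x^{k+1}$ and $y^{l+m}$, respectively. Comparing the two remaining terms of $A$, $B$ and $C$ amounts to comparing $w_1/w_2$ with
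$$\frac lk\,,\qquad\frac{l-2m+1}{k-1}\,,\qquad\frac{l+m}{k+1}\,,$$
respectively. By (\ref{e:par}), these three numbers lie in the interval $(1,m-1]$. Hence $w$ is regular in each of the following cases.

(a) If $w_1\leq w_2$, then $h=(2y^m,2x)$, and
$$w(A)=kw_1,\qquad\tau(w)=(mw_2,\,w_1).$$

(b) If $w_1>(m-1)w_2$, then $h=(2xy^{1-m},2y^m)$, and
$$w(A)=lw_2,\qquad\tau(w)=(w_1-(m-1)w_2,\,mw_2).$$

In particular, $f$ is dominant.

{\bf Step 3.} We follow the orbit of the weight $(1,1)$. Let $n\geq1$. By (a), $\tau(1,m^{n-1})=(m^n,1)$. The weights
$$(m^n+1-m^j,\;m^j),\qquad0\leq j\leq n,$$
start at $(m^n,1)$ and end at $(1,m^n)$. Those with $j<n$ satisfy (b), and $\tau$ sends each of them to the next one.

Put $s_n=\nu_{(1,m^n)}(u)$. Applying Proposition \ref{P:rec} $n+1$ times gives
$$d\,s_{n-1}=k+l\sum_{j=0}^{n-1}\frac{m^j}{d^{j+1}}+d^{-n}s_n.$$
Multiply this by $d^{-n(n+1)/2}$ and sum over $1\leq n\leq N$. The terms $s_1,\dots,s_{N-1}$ cancel. Thus $s_0=\nu(T_f,0)$ equals the $N$-th partial sum of (\ref{e:nu2}) plus $d^{-N(N+3)/2}s_N$. By (\ref{e:Kis}) we have $0\leq s_N\leq m^Ns_0$, so this remainder tends to 0.
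\end{proof}

If $d=m^2$, formula (\ref{e:nu2}) becomes
\begin{equation}\label{e:square}
\nu(T_f,0)=\Big(k+\frac l{m^2-m}\Big)\,\beta(1/m)-\frac l{m-1}\Big(\alpha(1/m)-\frac1m\Big).
\end{equation}
This number is transcendental by Proposition \ref{P:theta}.

\begin{Example}\label{E:16} The values $m=k=4$, $l=11$, $d=16$ satisfy (\ref{e:par}). They give the map
$$f(x,y)=\left(\frac{2x^4y^4+2xy^8+x^4y^{12}}{x^4+y^{11}}\,,\;\frac{2x^5+2y^{15}+x^{16}+y^{16}}{x^4+y^{11}}\right),$$
for which
$$\nu(T_f,0)=\frac{59}{12}\sum_{n\geq1}4^{-n(n+1)}-\frac{11}3\sum_{n\geq2}4^{-n^2}=0.294155\ldots$$
\end{Example}

\begin{Theorem}\label{T:all} For every $d\geq16$ there is a dominant, algebraically stable rational map $f$ of $\PP^2$ of degree $d$, defined over $\Q$, such that $\nu(T_f,0)$ is transcendental. As $d$ and $f$ vary, these transcendental Lelong numbers form a dense subset of $[0,1]$.
\end{Theorem}

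\begin{proof} Example \ref{E:16} covers $d=16$. For $d\geq17$, take $m=3$ and $l=13$. Then (\ref{e:par}) holds both for $k=7$ and for $k=8$. By (\ref{e:nu2}), the two Lelong numbers differ by
$$\sum_{n\geq1}d^{-n(n+1)/2}=\beta(d^{-1/2}).$$
This difference is transcendental by Proposition \ref{P:theta}, so at least one of the two Lelong numbers is transcendental.

For the density, take
$$m\geq6,\qquad d=m^2,\qquad3\leq k\leq m^2-3m,\qquad l=k+2m-1.$$
Then $(k-2)(m-2)\geq4$ and $l+m<d$, so (\ref{e:par}) holds. The number $\nu(T_f,0)$ is transcendental by (\ref{e:square}). Since $l<d-m$, formula (\ref{e:nu2}) gives
$$\frac k{m^2}\leq\nu(T_f,0)\leq\frac{k+1}{m^2-1}\,.$$
As $m\to\infty$, the lengths of these intervals tend to 0 uniformly in $k$, and their left endpoints become dense in $[0,1]$.
\end{proof}

\end{document}
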